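# The degree of integrability of the time-space splitting in isolated stationary Einstein–Maxwell fields

Claude

*Autonomous unpublished manuscript*

**Abstract:** The unit temporal 1-form of a stationary space-time has Pfaff class 1, 2, 3 or 4. We determine that class for every stationary, asymptotically flat Einstein–Maxwell field with non-zero mass or charge, and for every such vacuum field, without assuming any spatial symmetry. A vacuum or charged field is either static or of class 4. A neutral massive field has class 3 precisely when its metric has an axial $O(2)$ symmetry that acts on the Maxwell field by non-trivial duality rotations. We prove that such fields exist near infinity. They are stationary, axisymmetric and asymptotically flat, but not circular.

**1. Introduction.** – A family of observers splits the tangent bundle of space-time into time and space, and thus puts the metric into the form $g=(\theta^0)^2-\gamma_s$. The integrability of this almost-product structure is measured by the first of the forms

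$$d\theta^0,\qquad \theta^0\wedge d\theta^0,\qquad d\theta^0\wedge d\theta^0$$

that vanishes. There are four possibilities, which correspond to the four normal forms of a Pfaffian in four variables.

Delphenich [**1**] applied this test to individual exact solutions. He found complete integrability for the time-orthogonal ones and its failure for those of Gödel and Kerr. For the Kerr metric he suggested the fourth normal form, but omitted the calculation. That leaves the general question of which normal forms the field equations allow, and which solutions have them.

Related work has taken other directions. Borowiec and Wojnar [**2**] sorted observers into kinematical types of almost-product structure. Fayos and Sopuerta [**3**] classified vacuum metrics by the algebraic type of the exterior derivative of a Killing 1-form. The circularity theorem of Carter [**4**], recently extended by Bokulić and Smolić [**5**], derives the integrability of a 2 + 2 splitting from the field equations, but assumes a second symmetry that the matter fields inherit. A Maxwell field can fail to inherit a symmetry by undergoing a duality rotation [**6**]. Such behavior was excluded by Tod [**7**] for non-null fields in circular space-times, and by Chruściel, Nguyen, Tod and Vasy [**8**] for the time translation of an asymptotically flat solution.

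Here we answer the general question for the exterior fields of isolated stationary systems. The third normal form occurs when the acceleration of the observers is orthogonal to their non-zero vorticity. We show that this is impossible in vacuum or in the presence of a net charge. For a neutral field with non-zero mass, this single scalar condition *forces* an axial symmetry, and the Maxwell field does not inherit that symmetry (Theorem 3). Every leading behavior that the argument permits is realized by a solution (Theorem 4). We know of no earlier classification of this kind.

Section **2** expresses the class in terms of the Ernst potentials. Section **3** prepares two asymptotic tools. They are variants of results of Beig and Simon [**9**], and we prove the forms that we need. Section **4** contains the classification and section **5** the existence proof. Section **6** gives examples, some of which show the need for the hypotheses, and section **7** collects the conclusions.

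**2. The temporal 1-form of a stationary field.** – We use units with $G=c=1$.

*a. Basic definitions.* – Let $\Sigma$ be a connected, oriented 3-manifold. Consider a time-independent solution $(g,F)$ of the source-free Einstein–Maxwell equations on $\mathbb R\times\Sigma$, with

$$g=f\,(dt+A)^2-f^{-1}h,\qquad \theta^0=f^{1/2}(dt+A). \tag{2.1}$$

Here $f>0$ is a function, $A$ a 1-form, and $h$ a Riemannian metric on $\Sigma$. We call the solution an *isolated stationary field* if $\Sigma$ contains an end $\{r=|x|>R\}\subset\mathbb R^3$ on which

$$f-1,\ A_i,\ h_{ij}-\delta_{ij}=O(r^{-\sigma}),\qquad F=O(r^{-1-\sigma})$$

for some $\sigma\in(\frac12,1)$. Every $O$-estimate is understood to hold for all derivatives, with one more factor of $1/r$ for each. Nothing is assumed about the sources or about completeness.

The symbols $\langle\ ,\ \rangle$, $\Delta$, div and $*$ refer to $h$, and the scalar product is extended complex-bilinearly. A subscript 0 denotes the Euclidean version. The *twist* is $\omega=f^2*dA$, so that

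$$\operatorname{div}(f^{-2}\omega)=0. \tag{2.2}$$

The field is *static* when $\omega=0$. (This is the usual convention. The words "static" and "stationary" are used differently in [**1**].)

*b. The class.* – From (2.1) we get

$$\theta^0\wedge d\theta^0=f^{-1}(dt+A)\wedge *\omega,\qquad d\theta^0\wedge d\theta^0=-f^{-2}\langle df,\omega\rangle\,dt\wedge\mathrm{vol}_h. \tag{2.3}$$

The solution is real-analytic [**10**]. Each of these forms therefore either vanishes identically or is non-zero on a dense open set. We define the *class* of $\theta^0$ by Table 1. By Darboux's theorem [**11**], the corresponding normal form holds, with independent functions, near every point of a dense open set.

Table 1. The class of the temporal 1-form.

| Class | Normal form | Condition |
|---|---|---|
| 1 | $d\nu$ | $\omega\equiv0,\ df\equiv0$ |
| 2 | $\mu\,d\nu$ | $\omega\equiv0,\ df\not\equiv0$ |
| 3 | $d\nu_1+\mu\,d\nu_2$ | $\omega\not\equiv0,\ \langle df,\omega\rangle\equiv0$ |
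| 4 | $\mu_1d\nu_1+\mu_2d\nu_2$ | $\langle df,\omega\rangle\not\equiv0$ |

The acceleration and vorticity of the observers are proportional to $df$ and $\omega$, respectively.

*c. The field equations.* – On the end there are complex Ernst potentials $\mathcal E\to1$ and $\Phi\to0$, where $\Phi$ combines the electric and magnetic potentials. With a suitable orientation,

$$f=\operatorname{Re}\mathcal E+|\Phi|^2,\qquad Z:=d\mathcal E+2\bar\Phi\,d\Phi=df+i\omega .$$

The Einstein–Maxwell equations are equivalent to [**12**, Chaps. 18 and 34]

$$f\Delta\mathcal E=\langle Z,d\mathcal E\rangle,\qquad f\Delta\Phi=\langle Z,d\Phi\rangle,\qquad \operatorname{Ric}(h)=\frac{Z\bar Z}{2f^2}-\frac{2\,d\Phi\,d\bar\Phi}{f}, \tag{2.4}$$

in which products of 1-forms are symmetrized. The first two equations say that $(\mathcal E,\Phi)$ is a harmonic map, for the target metric whose pull-back is the right-hand side of the third.

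For large $r$, introduce decaying functions $w=u+iv$ and $\zeta$ by

$$\mathcal E=e^{-2w},\qquad \Phi=e^{-w}\zeta,$$

and put

$$N=\cos2v+|\zeta|^2,\qquad j=\operatorname{Im}(\bar\zeta\,d\zeta),\qquad S=N^{-1}(\bar\zeta\,d\zeta+i\sin2v\,dw).$$

Then $f=e^{-2u}N$ and $Z=2f(S-dw)$. That is,

$$\frac{df}{2f}=\frac{\frac12d|\zeta|^2-\sin2v\,dv}{N}-du,\qquad \frac{\omega}{2f}=\frac{j+\sin2v\,du}{N}-dv. \tag{2.5}$$

Substitution in (2.4) gives

$$\begin{aligned}\Delta w&=2\langle S,dw\rangle,\\ \Delta\zeta&=2\langle S,d\zeta\rangle+\langle dw,dw\rangle\zeta,\\ \operatorname{Ric}(h)&=\mathcal T:=2S\bar S+2N^{-1}(\cos2v\,dw\,d\bar w-d\zeta\,d\bar\zeta).\end{aligned} \tag{2.6}$$

This system is invariant under $(w,\zeta)\mapsto(-w,-\zeta)$ and under $(w,\zeta)\mapsto(\bar w,\bar\zeta)$. It is also invariant under *duality rotations*, which multiply $\zeta$ by a constant phase and leave $g$ unchanged.

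**3. The field near infinity.** – We shall first analyze the fields as formal series, and then return to exact solutions by unique continuation.

*a. Expansions.* – A *term of order $n$* is a finite sum of functions $r^{-n}(\log r)^iY(x/r)$, where $Y$ is a spherical harmonic. The order, $\operatorname{ord}$, of a series of such terms is the least order that occurs in it, and $\operatorname{ord}0=\infty$.

The operator $\Delta_0$ maps the terms of order $n\ge1$ onto those of order $n+2$. Its kernel consists of the *solid harmonics* $r^{-n}Y$, with $Y$ of degree $n-1$. Moreover, if a decaying function satisfies $\Delta_0\xi=O(r^{-a-2})$ with $a>0$ non-integral, then $\xi$ is a finite sum of solid harmonics plus $O(r^{-a})$ [**13**].

Choose $h$-harmonic coordinates with the same decay rate $\sigma$ [**13**]. For $X=(h-\delta,w,\zeta)$, the system (2.6) takes the form

$$\Delta_0X=\mathcal Q(X), \tag{3.1}$$

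where $\mathcal Q$ is analytic and each of its monomials has at least two factors and exactly two derivatives.

It follows that $X=\text{const}/r+O(r^{-1-\varepsilon})$, with $\varepsilon=2\sigma-1$. If $X$ has been expanded up to an error $O(r^{-n-\varepsilon})$, then $\mathcal Q(X)$ is known up to $O(r^{-n-3-\varepsilon})$, so $X$ can be expanded up to $O(r^{-n-1-\varepsilon})$. Thus $X$ has a complete asymptotic series.

The flux of $f^{-2}\omega$ through a large sphere is $\oint dA=0$, so $v$ has no term of order 1. We write

$$u=M/r+\dots,\qquad \zeta=Q/r+\dots,\qquad \operatorname{ord}v\ge2.$$

Here $M$ is the mass, and the complex number $Q$ combines the electric and magnetic charges.

We record one fact about products. Let $U,V$ be non-zero, possibly complex, solid harmonics of degrees $l,l'$. Then:

(P) *On the unit sphere, $\langle dU,dV\rangle_0$ is a sum of spherical harmonics of degree at most $l+l'$, and its component of degree $l+l'$ is non-zero.*

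Indeed, $\langle dU,dV\rangle_0=\frac12\Delta_0(UV)$, so that component is $l+l'+1$ times the top component of $UV$. The latter is non-zero, because the irreducible polynomial $|x|^2$ divides no non-zero harmonic polynomial.

*b. Parity.* – Define an involution of the ring of series by

$$r^{-n}(\log r)^iY(x/r)\ \longmapsto\ (-1)^nr^{-n}(\log r)^iY(-x/r).$$

It respects products and commutes with each $\partial_i$. We call its $\pm1$ eigenvectors *even* and *odd*, and apply these words to tensors through their Cartesian components. Every solid harmonic is odd.

Suppose that $h$ is even and $w,\zeta$ are odd in all orders below $n$. The sign symmetry of (2.6) shows that the terms of order $n+2$ in $\mathcal Q(X)$ have the corresponding parities. The part of $X$ of order $n$ with the wrong parity is therefore a solid harmonic. For $w$ and $\zeta$, that part is both even and odd, so it vanishes. For $h$, it is a tensor $\kappa_{ij}$ that satisfies the linearized equation $\operatorname{Ric}=0$ and the linearized harmonic condition

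$$\partial_j\kappa_{ij}=\tfrac12\partial_i\kappa_{jj}.$$

If $n=1$, this condition gives $\kappa=0$. Let $n\ge2$. In three dimensions the whole linearized curvature of $\kappa$ vanishes, so $\kappa_{ij}=\partial_iK_j+\partial_jK_i$ on the simply-connected set $\mathbb R^3\setminus0$. The field $(r\partial_r+n-1)K$ is a Euclidean Killing field, and $r\partial_r+n-1$ is invertible on those fields. We can therefore take $K$ to be homogeneous of degree $1-n$. The harmonic condition then says that $\Delta_0K=0$.

Complete $x^i+K_i$ to formally $h$-harmonic coordinates by adding higher-order terms. This change removes $\kappa$ and alters nothing else through order $n$. The successive changes converge as formal series, and Borel's lemma realizes their limit by a smooth chart.

A translation of the origin preserves the parities. The term of order 2 in $u$ is a solid harmonic, so a translation removes it when $M\ne0$. Hence:

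**Theorem 1:**

*An isolated stationary field has an asymptotically Cartesian chart, harmonic to infinite order, in which the series of $h$ is even, those of $w$ and $\zeta$ are odd, and $\operatorname{ord}(h-\delta)\ge2$. If $M\neq0$, one can also arrange that $u$ has no term of order 2.*

*c. Unique continuation.* – Let $X_1,X_2=O(r^{-1})$ be solutions of (2.6) with $X_2-X_1=O(r^{-\infty})$. We compare them by coupling a Carleman estimate to transport equations, a method used in [**14**].

Let $e_1,e_2$ be the orthonormal coframes given by the square roots of the matrices $h_1,h_2$, and let $\Gamma_1,\Gamma_2$ be their connection matrices. For a map $\Psi$ and an $SO(3)$-valued function $\Lambda$, put

$$e=\Lambda^{-1}\Psi^*e_2,\qquad \Gamma=\Lambda^{-1}(\Psi^*\Gamma_2)\Lambda+\Lambda^{-1}d\Lambda .$$

With $D=r\partial_r$, we require that

$$e(D)=e_1(D),\qquad \Gamma(D)=\Gamma_1(D). \tag{3.2}$$

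On each ray, (3.2) is an ordinary differential equation for $(\Psi/r,\Lambda)$ in the variable $\log r$. Its coefficients have bounded derivatives of all orders, and $(x/r,1)$ solves it up to $O(r^{-\infty})$. Integration from infinity is a contraction in the norm $\sup r^n|\cdot|$ for every large $n$. So there is a unique solution with $\Psi-x,\ \Lambda-1=O(r^{-\infty})$. The angular derivatives are estimated from the differentiated equation.

Put

$$\xi=\Psi^*(w_2,\zeta_2)-(w_1,\zeta_1),\qquad \eta=\big(e-e_1,\ r(\Gamma-\Gamma_1)\big),$$

in Cartesian components. The structure equations give

$$L_De=d(e(D))-\Gamma(D)e+\Gamma\,e(D),\qquad L_D\Gamma=d(\Gamma(D))-[\Gamma(D),\Gamma]+i_D\Omega .$$

In three dimensions, (2.6) expresses the curvature $\Omega$ as a quadratic form in $dw,d\zeta$, with coefficients depending on $e,w,\zeta$. Subtract the corresponding equations for $X_1$. The exact terms cancel by (3.2). Subtracting the scalar equations in (2.6) as well, we obtain the linear relations

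$$D\eta=O(1)\,\eta+O(r^{-1})(\xi,r\partial\xi),\qquad r^2\Delta_{h_1}\xi=O(r^{-1})(\xi,r\partial\xi,\eta,r\partial\eta). \tag{3.3}$$

We use the Carleman estimate of Escauriaza and Vessella, with the explicit weight given in [**15**]. Let $L$ be a second-order elliptic operator on a ball, with real Lipschitz leading coefficients that are Euclidean at the center, and bounded lower-order coefficients. Then there is a radial weight $\varpi(|y|)$, with $\varpi/|y|$ and $\varpi'$ bounded above and below by positive constants, such that

$$\int\big(\tau\varpi^{1-2\tau}|\nabla\psi|^2+\tau^3\varpi^{-1-2\tau}|\psi|^2\big)\,dy\le C\int\varpi^{2-2\tau}|L\psi|^2\,dy$$

for all large $\tau$ and all $\psi$ supported in the punctured ball.

Apply this with $y=x/r^2$ and $\psi=r\xi$, taking for $L$ the Laplacian of $r^{-4}h_1$. That metric is Lipschitz in $y$, and $L\psi=r^5(\Delta_{h_1}\xi+O(r^{-3})\xi)$. Write $W=1/\varpi$ and $\|\xi\|^2=\int W^{2\tau}|\xi|^2r^{-2}dx$. For $\xi=O(r^{-\infty})$ supported in $r\geq R$, with $R$ large, we get

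$$\tau^{3/2}\|r^{-1/2}\xi\|+\tau^{1/2}\|r^{1/2}\partial\xi\|+\tau^{-1/2}\|r^{3/2}\partial^2\xi\|\le C\|r^2\Delta_{h_1}\xi\|. \tag{3.4}$$

The bound on the third term follows from that on the first by interior elliptic estimates on balls of radius $r/\tau$, on which $W^\tau$ varies by a bounded factor. A radial integration by parts also gives

$$\tau\|\eta\|\le C\|D\eta\|. \tag{3.5}$$

Now cut off $\xi$ and $\eta$ in the shell $R<r<2R$. This introduces errors of norm at most $CW(2R)^\tau$ into (3.3). Apply (3.5) to $\eta$ and $r\partial\eta$, noting that $D$ commutes with $r\partial_i$. For large $\tau$, (3.3) and (3.4) yield

$$\|(\eta,r\partial\eta)\|+\|r^{-1}(\xi,r\partial\xi)\|\le C\tau^{-1/2}\|r^2\Delta_{h_1}\xi\|+CW(2R)^\tau .$$

By the second relation in (3.3), the first term on the right can be absorbed. Letting $\tau\to\infty$ gives $\xi=\eta=0$ for $r>2R$. Finally, any isometry of the form $x+O(r^{-\infty})$ yields a solution of (3.2), so it must equal $\Psi$. Hence:

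**Theorem 2:**

*If two solutions $X_1,X_2=O(r^{-1})$ of (2.6) agree to infinite order, then near infinity there is exactly one map $\Psi=x+O(r^{-\infty})$ with $\Psi^*h_2=h_1$. It satisfies $\Psi^*(w_2,\zeta_2)=(w_1,\zeta_1)$.*

**4. Fields of class at most three.** – We now suppose that $\langle df,\omega\rangle=0$, and work with the series of Theorem 1.

*a. Splitting the condition.* – In (2.5), the two fractions with denominator $N$ are even, while $du$ and $dv$ are odd. The even and odd parts of $\langle df,\omega\rangle/f^2$ must vanish separately, so one condition becomes two:

$$N^2\langle du,dv\rangle+\big\langle\tfrac12d|\zeta|^2-\sin2v\,dv,\ j+\sin2v\,du\big\rangle=0, \tag{4.1}$$

$$\langle du,j\rangle+\tfrac12\langle d|\zeta|^2,dv\rangle+\sin2v\,\big(|du|^2-|dv|^2\big)=0. \tag{4.2}$$

Our hypothesis and (2.2) also give $\operatorname{div}(\omega/f)=0$. The odd part of that equation is $\Delta v=0$. So the leading term of $v$, if there is one, is a solid harmonic. By (2.6), the same is true of $w$ and $\zeta$. We put

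$$p=\operatorname{ord}v,\qquad q=\operatorname{ord}\zeta,$$

and denote the leading term of $\zeta$ by $P$.

If $M\ne0$, then $\langle du,dv\rangle$ has order exactly $p+3$. The terms of (4.1) that contain $\sin2v$ have higher order. Therefore

$$p\ \ge\ 2q-2+\operatorname{ord}j\ \ge\ 4q-1\qquad(M\ne0). \tag{4.3}$$

*b. The static cases.* – Write $\zeta=E+iH$ and $q'=\operatorname{ord}H$. Suppose that, after a duality rotation, the series of $v$ and $H$ vanish. Apply Theorem 2 to $(h,w,\zeta)$ and $(h,\bar w,\bar\zeta)$. Uniqueness makes $\Psi$ the identity, so $w$ and $\zeta$ are real near infinity. Then $\omega=0$ there by (2.5), and everywhere by analyticity. We show that this happens in three cases.

For two of them we need a remark. If $P$ is real and $q<q'<\infty$, then the radial component of $j=E\,dH-H\,dE$ begins with

$$r^{-1}P\,(r\partial_r+q)H_{q'}\ne0, \tag{4.4}$$

where $H_{q'}$ is the leading term of $H$. In particular, $\operatorname{ord}j=q+q'+1$.

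1. *Vacuum, with any mass.* If the series of $v$ is non-zero, then (4.1) and (4.2) with $\zeta=0$ give $\langle du,dv\rangle=0$ and $|du|^2=|dv|^2$. Thus $\langle dw,dw\rangle=0$, which contradicts (P) for the leading term of $w$.

2. *$M\neq0$, and either $q=\infty$ or $P$ is real up to a constant phase.* This includes every field with $M\ne0$ and $Q\ne0$. Make $P$ real, and suppose that $q'<\infty$. By (4.4), $\langle du,j\rangle$ has order exactly $q+q'+3$. By (4.3), the other terms of (4.2) have order at least $p+4\ge3q+q'+3$. That is impossible. So $q'=\infty$, and (4.3) gives $p=\infty$.

3. *$M=0$ and $Q\ne0$.* Make $Q$ real, and put $s=\operatorname{ord}u\ge2$. The middle term of (4.2) has order exactly $p+4$. In (4.1), $\langle d|\zeta|^2,j\rangle$ has order exactly $q'+5$, by (4.4). Comparing these with the remaining terms gives
$$p+4\ge s+q'+3,\qquad q'+5\ge s+p+2 .$$
Thus either $p=q'=\infty$, or both are finite, with $s=2$ and $q'=p-1$. In the latter case, the imaginary part of the equation for $\zeta$ shows that $H_{q'}$ is a solid harmonic, of degree $p-2$. The leading term $U$ of $u$ is a dipole, and the leading term $V$ of $v$ has degree $p-1$. At lowest order, (4.1) makes $\langle dU,dV\rangle_0$ a multiple of $r^{-5}H_{q'}$. By (P), however, it has a non-zero component of degree $p$. So $p=q'=\infty$.

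*c. The leading multipole.* – There remains the case in which $M\ne0$ and the real and imaginary parts of $P$ are linearly independent. Write $P=r^{-l-1}Y$, so that $q=l+1$. Necessarily $l\ge1$, and so $Q=0$.

Let $V$ be the term of order $4q-1$ in $v$. By (4.3), it is either zero or the leading term. At order $4q+2$, equation (4.1) reads

$$(4q-1)M\,r^{-3}V+\tfrac12\operatorname{Im}\big(\bar P^2\langle dP,dP\rangle_0\big)=0. \tag{4.5}$$

On the unit sphere, the first term is a spherical harmonic of degree $4l+2$. By (P), the second involves only degrees at most $4l$. Both must therefore vanish.

Choose a disc on the sphere where $Y=\rho e^{i\psi}$, with $\rho>0$ and $d\psi\ne0$. The vanishing of the second term says that $d\rho$ is orthogonal to $d\psi$. The imaginary part of the eigenvalue equation for $Y$ then shows that $\psi$ is harmonic. With a conjugate function $\chi$, the round metric is $e^{2\mu}(d\chi^2+d\psi^2)$, and $\rho=\rho(\chi)$. The real part of the eigenvalue equation becomes

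$$\rho''-\rho=-l(l+1)e^{2\mu}\rho .$$

So $\mu$ depends only on $\chi$, and $\partial_\psi$ is a Killing field. Every local Killing field of the sphere is a rotation. Thus $\partial_\psi=m^{-1}\partial_\phi$, with $m>0$, in suitable polar coordinates $(\vartheta,\phi)$. The equation $\partial_\phi Y=imY$ holds on the disc, and hence everywhere. After a duality rotation,

$$P=c\,r^{-l-1}P_l^m(\cos\vartheta)\,e^{im\phi},\qquad c>0,\quad 1\le m\le l, \tag{4.6}$$

where $m$ is an integer and $P_l^m$ is the associated Legendre function.

*d. Symmetry to all orders.* – Let $O(2)$ act on triples $(h,w,\zeta)$ as follows. The rotation $\phi\mapsto\phi+\phi_0$ acts by pull-back, followed by multiplication of $\zeta$ by $e^{-im\phi_0}$. The reflection $\phi\mapsto-\phi$ acts by pull-back, followed by complex conjugation. This action preserves (2.6) and (3.1).

We call a fixed triple *$m$-symmetric*. In such a triple, $w$ and $e^{-im\phi}\zeta$ are real functions of $(r,\vartheta)$, and $d\phi$ is $h$-orthogonal to $dr$ and $d\vartheta$. Since $v=0$ and $j=m|\zeta|^2d\phi$, every $m$-symmetric triple satisfies (4.1) and (4.2).

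Decompose our series as $X=X^\circ+X'$, where $X^\circ$ is the average over $O(2)$. Then $w'=u'+iv$. Put

$$k=\min\{\operatorname{ord}u'-1,\ \operatorname{ord}\zeta'-q,\ \operatorname{ord}v-4q+1\}.$$

By part *c*, $k\ge1$. We shall prove that $k=\infty$.

Since $\mathcal Q(X^\circ)$ is invariant, $\Delta_0X'$ is the non-invariant part of $\mathcal Q(X)-\mathcal Q(X^\circ)$. Each monomial of this difference contains a primed factor and at least one other factor. If $h'$ had finite order at most $k+1$, its leading term would therefore be a solid harmonic. But $h'$ is even. So

$$\operatorname{ord}h'\ge k+2. \tag{4.7}$$

Suppose that $k$ is finite. Let $U$, $P_1$ and $V$ be the terms of $u'$, $\zeta'$ and $v$ of orders $k+1$, $q+k$ and $4q-1+k$, respectively. They are not all zero. They are solid harmonics of degrees $k$, $l+k$ and $4l+2+k$. For $V$ this was shown in part *a*. For $U$ and $P_1$ it follows by the count just made, since every monomial in the equation for $\zeta$ contains $\zeta$.

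Subtract from (4.1) its value at $X^\circ$, which is zero, and take the terms of order $4q+2+k$. By (4.7), $h'$ does not contribute. We obtain $(4q-1+k)Mr^{-3}V$ plus the first variation of the second term of (4.5) in the direction $P_1$. By (P), that variation involves only degrees at most $4l+k$. So $V=0$, and the variation vanishes.

On the dense open set where $P\ne0$, write

$$P=\rho(r,\vartheta)e^{im\phi},\qquad P_1=(\alpha+i\beta)P,$$

with $\rho,\alpha,\beta$ real. The variations of $\frac12d|P|^2$ and $\operatorname{Im}(\bar P\,dP)$ are $d(\rho^2\alpha)$ and $\rho^2(2m\alpha\,d\phi+d\beta)$. Our conclusion thus reads

$$\langle d\rho,d\beta\rangle_0+m\rho\langle d\alpha,d\phi\rangle_0=0. \tag{4.8}$$

The imaginary part of $P^{-1}\Delta_0P_1=0$ is $\Delta_0\beta$ plus $2/\rho$ times the left-hand side of (4.8). Therefore

$$\Delta_0\beta=0. \tag{4.9}$$

Treat (4.2) in the same way, at order $2q+3+k$. Neither $v$ nor $h'$ contributes, and we find that $\langle d(M/r),d\beta\rangle_0+m\langle dU,d\phi\rangle_0=0$. Since $\beta$ is homogeneous of degree $-k$, this means that

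$$\beta=-\frac{m\,r\,\partial_\phi U}{kM\sin^2\vartheta}. \tag{4.10}$$

Suppose that $U$ contains a Fourier mode $e^{in\phi}$, with $1\le n\le k$. Let $\mathsf L$ be the Legendre polynomial of degree $k$. By (4.9) and (4.10), the function $b=\sin^{n-2}\!\vartheta\ \mathsf L^{(n)}(\cos\vartheta)$ satisfies

$$b''+\cot\vartheta\,b'+\Big(k(k-1)-\frac{n^2}{\sin^2\vartheta}\Big)b=0 .$$

Since $\mathsf L^{(n)}(1)\ne0$, the lowest power of $\vartheta$ gives $(n-2)^2=n^2$, so $n=1$. With $z=\cos\vartheta$, the equation then becomes

$$(1-z^2)\mathsf L'''+k(k-1)\mathsf L'=0,$$

and evaluation at $z=1$ gives $k=1$. But $u$ has no term of order 2, by Theorem 1.

It follows that $\partial_\phi U=0$. Then $\beta=0$ by (4.10), and $\partial_\phi\alpha=0$ by (4.8). So $U$ and $P_1$ are invariant under $O(2)$. Their averages are zero, so they vanish, and we have a contradiction. Thus $k=\infty$, and by (4.7) the whole series is $m$-symmetric.

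*e. The classification.* – The solution now agrees to infinite order with its transform under each $\gamma\in O(2)$. Theorem 2 provides an isometry $I_\gamma=\gamma x+O(r^{-\infty})$ of $h$ that transforms $w$ and $\zeta$ in the prescribed way. The construction is smooth and uniform in $\gamma$, and uniqueness gives $I_\gamma I_{\gamma'}=I_{\gamma\gamma'}$. In the chart

$$\hat x=\int_{O(2)}\gamma^{-1}I_\gamma(x)\,d\gamma=x+O(r^{-\infty}),$$

these isometries are linear. The solution is then exactly $m$-symmetric near infinity.

Conversely, (2.5) shows that an $m$-symmetric solution has

$$\omega=2m|\Phi|^2d\phi. \tag{4.11}$$

This is orthogonal to $df$, and it is non-zero wherever $\Phi\ne0$. Hence:

**Theorem 3:**

*Consider an isolated stationary field.*

1. *If it is a vacuum field, or if $Q\ne0$, then either it is static or $\theta^0$ has class 4.*

2. *If $M\ne0$, then $\theta^0$ has class 3 if and only if $F\not\equiv0$ and, after a duality rotation, the field is $m$-symmetric for some integer $m\ge1$ in some asymptotically Cartesian chart near infinity.*

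3. *In that event, $Q=0$, the leading term of $\Phi$ is (4.6), and the twist is (4.11). Every other non-static field with $M\ne0$ has class 4.*

For these fields of class 3, the closed 2-form $f^{-2}*\omega$ is $O(2)$-invariant and is $O(r^{-5})$. Radial integration from infinity gives it an invariant primitive with no $dr$ component. After a change of $t$, we therefore have

$$g=f\,\big(dt+A_\vartheta(r,\vartheta)\,d\vartheta\big)^2-f^{-1}h. \tag{4.12}$$

Thus $\partial_\phi$ is a hypersurface-orthogonal Killing field of space-time, and its flow acts on $F$ by duality rotations. Since $d\phi\wedge dA\not\equiv0$, the planes orthogonal to $\partial_t$ and $\partial_\phi$ are not integrable. In other words, the metric is not circular.

**5. Existence of fields of class three.** – We construct the solutions by the implicit function theorem, using DeTurck's modification of the Ricci tensor. Reula used the implicit function theorem to construct stationary vacuum exteriors. See [**16**] for both.

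*a. The reduced equations.* – Let $H^s_a$ be the Sobolev space on $\{r>1\}$ with norm $\sum_{i\le s}\|r^{a+i-3/2}\partial^i\xi\|_{L^2}$. For non-integral $a>0$, the map $\Delta_0:H^s_a\to H^{s-2}_{a+2}$ is surjective, and it is Fredholm when a Dirichlet condition is imposed [**13**].

Fix $1\le m\le l$, and let $P$ be given by (4.6). We seek an $m$-symmetric triple

$$h=\delta+\kappa,\qquad w=M/r+u_1,\qquad \zeta=P+\zeta_1,$$

with $\kappa\in H^5_{3/4}$, $u_1\in H^5_{7/4}$ and $\zeta_1\in H^5_{l+7/4}$. Put $\Xi^k=h^{ij}\Gamma^k_{ij}$. We impose the first two equations of (2.6), together with

$$\operatorname{Ric}(h)-\tfrac12L_\Xi h=\mathcal T,\qquad \Xi|_{r=1}=0\ \text{ modulo constant vectors}. \tag{5.1}$$

These four equations define a smooth map of $(M,c,\kappa,u_1,\zeta_1)$ near the origin, where it vanishes. Its values lie in the $O(2)$-invariant parts of $H^3_{15/4}$, $H^3_{l+15/4}$, $H^3_{11/4}$ and $H^{7/2}(S^2)/\text{constants}$, respectively. With $\tilde\kappa=\kappa-\frac12(\operatorname{tr}\kappa)\delta$, its derivative in the last three variables at the origin is

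$$\big(\Delta_0u_1,\ \ \Delta_0\zeta_1,\ \ -\tfrac12\Delta_0\kappa,\ \ \partial_j\tilde\kappa_{ij}|_{r=1}\big). \tag{5.2}$$

*b. Surjectivity.* – To show that (5.2) is onto, it is enough to attain any invariant boundary datum of mean zero with a harmonic $\tilde\kappa$. Extend the datum to a decaying harmonic vector field, and let $B$ be its term of order $n\ge2$. We solve $\partial_j\tilde\kappa_{ij}=B_i$.

If $n=2$, then $B_i=b_{ij}\partial_jr^{-1}$. Invariance makes the matrix $b$ diagonal, and we take $\tilde\kappa=b/r$.

For a solid harmonic $\xi$ of order $n\ge2$, put

$$J_j\xi=-\frac{r^2\partial_j\xi+(2n-1)x_j\xi}{(2n-3)(n-1)} .$$

Direct differentiation shows that $J_j\xi$ is a solid harmonic of order $n-1$, and that $\partial_jJ_j\xi=\xi$. For $n\ge3$, we take

$$C_{ijk}=\tfrac12(J_jJ_k+J_kJ_j)B_i,\qquad \tilde\kappa_{ij}=\partial_k(C_{ijk}+C_{jik}-C_{kij}).$$

This tensor is symmetric and harmonic. Its divergence is $B_i$, because the contributions of the last two terms cancel.

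In $L^2(S^2)$, the operators $J_j$ and $\partial_j$ have norms $O(1/n)$ and $O(n)$. So the norm of $\tilde\kappa$ is at most $C/n$ times that of $B$. The sum over $n$ therefore has boundary values in $H^{9/2}(S^2)$, and belongs to $H^5_{3/4}$. Averaging over $O(2)$ makes it invariant.

The implicit function theorem now gives a solution for all small $(M,c)$. By elliptic regularity, it is smooth for $r>1$, and its derivatives have the required decay.

*c. Removal of the gauge term.* – The harmonic map equations make $\mathcal T-\frac12(\operatorname{tr}\mathcal T)h$ divergence-free. The Bianchi identity and (5.1) then give

$$\Delta\Xi+\operatorname{Ric}(\Xi)=0. \tag{5.3}$$

Consider the vector fields in $H^2_{7/4}$ that are constant on $r=1$. A harmonic one has the form $\text{const}/r$, which lies in that space only when it vanishes. So $\Delta_0$ is injective on this space, and it has closed range. For small $(M,c)$, the operator in (5.3) is close to $\Delta_0$ in norm, so it is injective as well. Thus $\Xi=0$, and (2.6) holds.

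The metric is recovered as in (4.12). Finally, replacing $X(x)$ by $X(x/\lambda)$ changes $(M,c)$ to $(\lambda M,\lambda^{l+1}c)$, which removes the smallness assumption. Hence:

**Theorem 4:**

*For every $M\ne0$, every $c>0$, and all integers $1\le m\le l$, there is an $m$-symmetric isolated stationary field on the exterior of a ball whose mass is $M$ and whose potential $\Phi$ has the leading term (4.6). Its temporal 1-form has class 3.*

**6. Physical examples.** – We now illustrate the cases and the role of the hypotheses.

*a. Kerr–Newman space-time.* – In Boyer–Lindquist coordinates, put $z=r+ia\cos\vartheta$. Then $\mathcal E=1-2M/z$, $\Phi=Q/z$, and $\langle dz,dz\rangle=1$. From $2\langle df,\omega\rangle=\operatorname{Im}\langle Z,Z\rangle$, we get

$$\langle df,\omega\rangle=-\frac{4a\cos\vartheta\,(2Mr-|Q|^2)\,\big[M(r^2-a^2\cos^2\vartheta)-|Q|^2r\big]}{(r^2+a^2\cos^2\vartheta)^4}.$$

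The class is 4 when $aM\neq0$, as was suggested for the Kerr metric in [**1**], although $d\theta^0\wedge d\theta^0$ vanishes on the equator.

Some exceptional set of this kind is unavoidable whenever $M\ne0$. The distant level surfaces of $f$ are spheres, and the flux of $f^{-2}\omega$ through each of them is zero. So $\langle df,\omega\rangle$ vanishes somewhere on each one.

*b. Crossed dipoles.* – For $l=m=1$, Theorem 4 gives $\Phi\approx c(x^1+ix^2)/r^3$. This is the far field of a neutral mass with perpendicular electric and magnetic dipole moments of equal magnitude. To leading order,

$$\omega\approx\frac{2c^2\sin^2\vartheta}{r^4}\,d\phi,\qquad A\approx-\frac{2c^2\sin\vartheta}{3r^3}\,d\vartheta .$$

Frames are dragged in the meridian planes, rather than around the axis. If the two moments are non-parallel, but are either unequal or not perpendicular, then Theorem 3 gives class 4, whatever the higher multipoles may be.

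*c. Rotating disc.* – Rigidly rotating observers in Minkowski space have radial acceleration and axial vorticity. Their temporal 1-form has class 3, although the space-time is a vacuum. So the asymptotic condition on the observers cannot be dropped from Theorem 3.

*d. A field with neither mass nor charge.* – If $u=0$ and $\zeta=\sqrt2\sin v$, then $N=1$ and $S=0$. The system (2.6) reduces to $\Delta v=0$ and $\operatorname{Ric}(h)=-2\,dv^2$. This belongs to the known family of solutions that depend on a single potential [**12**]. Weyl's quadrature with $v=b\cos\vartheta/r^2$ gives

$$g=\Big(dt+\frac{2b\sin^2\vartheta}{r}\,d\phi\Big)^2-e^{2\mu}(dr^2+r^2d\vartheta^2)-r^2\sin^2\vartheta\,d\phi^2,\qquad \mu=\frac{b^2\sin^2\vartheta\,(9\cos^2\vartheta-1)}{4r^4}.$$

Here $f=1$ and $\omega=-2\,dv$, so the class is 3 for $b\neq0$. The field is not $m$-symmetric, because $v\not\equiv0$. The characterization in Theorem 3 therefore fails for non-vacuum fields with $M=Q=0$. We have not classified those fields.

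**7. Summary.** – For stationary, asymptotically flat Einstein–Maxwell fields, with no spatial symmetry assumed, we have shown the following:

1. A vacuum or charged field either has a completely integrable time-space splitting, or its temporal 1-form has the normal form $\mu_1d\nu_1+\mu_2d\nu_2$ on a dense open set.

2. For non-zero mass, the intermediate normal form $d\nu_1+\mu\,d\nu_2$ characterizes the $m$-symmetric non-vacuum fields. Their axial Killing field is a consequence of the condition $d\theta^0\wedge d\theta^0=0$.

3. Such fields exist near infinity for every non-zero mass and every leading multipole of the form (4.6). Their Maxwell fields do not inherit the axial symmetry, and their metrics are not circular.

4. The classification fails without the asymptotic condition, and for non-vacuum fields whose mass and charge both vanish.
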